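\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On integer angles of Klein polyhedra\\ and Diophantine exponents of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
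\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\maketitle

\begin{abstract}
  We express the Diophantine exponents of a lattice of any dimension through the growth of a local invariant of its Klein polyhedra, which solves a problem of German. We also show that determinants of edge stars do not give such a formula in dimension three and higher, whereas determinants of facets give one for the dual lattice.
\end{abstract}

\section{Diophantine exponents and Klein polyhedra}

The irrationality exponent of a number $[a_0;a_1,a_2,\ldots]$ with convergents $p_k/q_k$ equals $2+\limsup(\log a_{k+1}/\log q_k)$. Both sides of this identity have multidimensional analogues. The irrationality exponent becomes the \emph{Diophantine exponent of a lattice}, and partial quotients become faces and edge stars of \emph{Klein polyhedra}. Our subject is the analogue of the identity itself.

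Throughout, $\La$ is a lattice of rank $d\geq2$ in $\R^d$ with determinant $1$, and $\La^\ast$ is its dual. We assume that $\La$ is \emph{irrational}, i.e. none of its nonzero points lies in a coordinate hyperplane. For $\vec x=(x_1,\ldots,x_d)\in\R^d$ and $t\geq1$ we write
\[
  |\vec x|=\max_i|x_i|,
  \qquad
  N(\vec x)=|x_1\cdots x_d|,
  \qquad
  \psi_\La(t)=\min_{\substack{\vec x\in\La\\ 0<|\vec x|\leq t}}N(\vec x)^{1/d}.
\]

\begin{definition}[see \cite{german_exponents}, \cite{german_spectrum}]
  The \emph{regular} and the \emph{weak uniform Diophantine exponents} of $\La$ are
  \[
    \omega(\La)=\limsup_{t\to\infty}\frac{-\log\psi_\La(t)}{\log t}\,,
    \qquad
    \bar\omega(\La)=\liminf_{t\to\infty}\frac{-\log\psi_\La(t)}{\log t}\,.
  \]
\end{definition}

\begin{definition}
  The \emph{Klein polyhedra} of $\La$ are the $2^d$ sets $\cK=\conv(\La\cap\cO)$, where $\cO$ is an open orthant.
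\end{definition}

By a theorem of Moussafir \cite{moussafir} (see also \cite{german_norm_minima}), a Klein polyhedron of an irrational lattice is a generalised polyhedron: it meets every polytope in a polytope. In particular, it is closed, and each of its vertices is incident to finitely many edges. We denote by $\cV$ and $\cF$ the sets of vertices and facets of all the Klein polyhedra of $\La$.

Let $\vec r_1,\ldots,\vec r_m$ be the primitive lattice vectors directed along the edges issuing from $\vec v\in\cV$. We call them the \emph{edge vectors} at $\vec v$. Let $\vec v_1,\ldots,\vec v_n$ be the vertices of a bounded facet $F\in\cF$. The \emph{determinants} of the edge star $\St_{\vec v}$ and of $F$ are
\[
  \det\St_{\vec v}=\sum_{i_1<\ldots<i_d}|\det(\vec r_{i_1},\ldots,\vec r_{i_d})|,
  \qquad
  \det F=\sum_{i_1<\ldots<i_d}|\det(\vec v_{i_1},\ldots,\vec v_{i_d})|.
\]
German \cite{german_norm_minima} used these positive integers as partial quotients to characterise the lattices on whose nonzero points $N$ is bounded away from zero. In \cite[Section 4]{german_problems} he asked whether $\omega(\La)$ can be described in arbitrary dimension by the growth of such local objects. Put
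\[
  \delta(\La)=\limsup_{\vec v\in\cV,\ |\vec v|\to\infty}\frac{\log\det\St_{\vec v}}{\log|\vec v|}\,.
\]
For $d=2$ the classical identity takes the form $\omega(\La)=\frac12\delta(\La)$. For $d=3$ Bigushev and German \cite{bigushev_german} obtained the one-sided estimate
\begin{equation}\label{eq:BG}
  \omega(\La)\leq\tfrac23\,\delta(\La).
\end{equation}
We know of no result of this kind for $d\geq4$. The problem of turning \eqref{eq:BG} into an equality, possibly by replacing determinants with a more suitable characteristic, is posed in \cite[Section 7.3]{german_survey}. We solve it with the following characteristic.

\begin{definition}
  For $\vec v\in\cV$ with edge vectors $\vec r_1,\ldots,\vec r_m$, put
  \[
    \cN_{\vec v}=\Big\{\vec u\in\R^d \,\Big|\, \langle\vec u,\vec r_i\rangle\geq0,\ i=1,\ldots,m\Big\},
    \qquad
    \cP_{\vec v}=\Big\{\vec u\in\cN_{\vec v} \,\Big|\, \langle\vec u,\vec v\rangle\leq1\Big\}.
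  \]
  The \emph{integer angle} at $\vec v$ is $\alpha(\vec v)=d!\vol\cP_{\vec v}$.
\end{definition}

This is a rational number which depends only on the integer coordinates of $\vec v,\vec r_1,\ldots,\vec r_m$ in a basis of $\La$, and not on the position of the coordinate hyperplanes. It is the value at $\vec v$ of the Koszul--Vinberg characteristic function (see \cite{vinberg}) of the cone spanned by the edge vectors. If $m=d$ and $\vec v=\sum c_i\vec r_i$, then $\alpha(\vec v)=(c_1\cdots c_d\det\St_{\vec v})^{-1}$. For $d=2$ we have $\vec r_1+\vec r_2=(\det\St_{\vec v})\,\vec v$, so $\alpha(\vec v)=\det\St_{\vec v}$ is the usual integer angle, i.e. a partial quotient.

Our main theorem recovers from integer angles not only the exponents but, up to constants, the whole function $\psi_\La$.

\begin{theorem}\label{t:angles}
  Let $A(t)=\max\big\{\alpha(\vec v) \,\big|\, \vec v\in\cV,\ |\vec v|\leq t\big\}$. For every $d\geq2$ and all large $t$,
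  \begin{equation}\label{eq:two_sided}
    A(t)\leq\psi_\La(t)^{-d}\leq\frac{(2d)^{2d}}{d!}\,A(2dt).
  \end{equation}
  Consequently,
  \[
    \omega(\La)=\frac1d\,\limsup_{\vec v\in\cV,\ |\vec v|\to\infty}\frac{\log\alpha(\vec v)}{\log|\vec v|}\,,
    \qquad
    \bar\omega(\La)=\frac1d\,\liminf_{t\to\infty}\frac{\log A(t)}{\log t}\,.
  \]
\end{theorem}

Facets govern the dual lattice, and for them determinants are adequate. Let $\langle\vec u_F,\vec x\rangle=1$ be the equation of the hyperplane containing $F\in\cF$.

\begin{theorem}\label{t:facets}
  Let $\La^\ast$ be irrational too. Put $B(t)=\max\big\{\det F \,\big|\, F\in\cF,\ |\vec u_F|\leq t\big\}$. Then
  \[
    \omega(\La^\ast)=\frac1d\,\limsup_{F\in\cF,\ |\vec u_F|\to\infty}\frac{\log\det F}{\log|\vec u_F|}\,,
    \qquad
    \bar\omega(\La^\ast)=\frac1d\,\liminf_{t\to\infty}\frac{\log B(t)}{\log t}\,.
  \]
\end{theorem}

For edge stars, inequality \eqref{eq:BG} extends to all dimensions.

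\begin{theorem}\label{t:inequality}
  For every $d\geq2$ we have $\omega(\La)\leq\frac{d-1}d\,\delta(\La)$.
\end{theorem}

We do not decide whether the constant here is optimal for $d\geq3$. We do show that no constant, and in fact no function of $\delta(\La)$, gives an equality.

\begin{theorem}\label{t:no_formula}
  For every $d\geq3$ there are irrational lattices $\La_1,\La_2$ in $\R^d$ such that $\delta(\La_1)=\delta(\La_2)<\infty$ and $\omega(\La_1)\neq\omega(\La_2)$.
\end{theorem}

Section \ref{sec:angles} contains the estimates for integer angles. In Section \ref{sec:counting} we count vertices, and in Section \ref{sec:facets} we apply the count to facets. Section \ref{sec:edges} bounds the lengths of edges. In Sections \ref{sec:metric} and \ref{sec:examples} we construct the lattices needed for Theorem \ref{t:no_formula}. For this we use the random completion of a rank $2$ lattice from German's paper \cite{german_spectrum}, which relies on ideas of Moshchevitin. The four theorems are deduced in Section \ref{sec:proofs}.

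\section{Integer angles}\label{sec:angles}

All our notions are invariant under changing the signs of coordinates. So, in Sections \ref{sec:angles}--\ref{sec:edges}, when we deal with a single polyhedron $\cK=\conv(\La\cap\cO)$, we take $\cO$ to be the positive orthant.

Every point of $\cO$ lies at a bounded distance from $\La\cap\cO$. Hence a linear form bounded below on $\cK$ has nonnegative coefficients, and if it is nonzero, it is positive on $\cO$. The cone $\cN_{\vec v}$ consists of the forms whose minimum on $\cK$ is attained at $\vec v$, so
\begin{equation}\label{eq:normal_cone}
  \cN_{\vec v}\subset[0,\infty)^d.
\end{equation}
Every face of $\cK$ is the convex hull of its lattice points. An unbounded edge would thus have a lattice direction in $[0,\infty)^d$, hence in $\cO$, on which a nonzero supporting form vanishes. Therefore all edges are bounded. For the same reason no edge vector at $\vec v$ is proportional to $\vec v$.

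\begin{lemma}\label{l:upper}
  For each $\vec v\in\cV$ we have $\alpha(\vec v)\leq1/N(\vec v)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:normal_cone}, $\cP_{\vec v}$ lies in the simplex $\{\vec u\in[0,\infty)^d \mid \langle\vec u,\vec v\rangle\leq1\}$, whose volume is $1/(d!\,N(\vec v))$.
\end{proof}

\begin{lemma}\label{l:lower}
  For each nonzero $\vec x\in\La$ there is $\vec v\in\cV$ such that
  \[
    |v_i|\leq2d|x_i|,\quad i=1,\ldots,d,
    \qquad\text{ and }\qquad
    \alpha(\vec v)\geq\frac{d!}{(2d)^{2d}N(\vec x)}\,.
  \]
\end{lemma}

\begin{proof}
  Among the nonzero $\vec y\in\La$ with $|y_i|\leq|x_i|$ for all $i$, take one with the least $N(\vec y)$. Then no nonzero $\vec z\in\La$ satisfies $|z_i|<|y_i|$ for all $i$. We may assume that $\vec y\in\cO$. Consider the box
  \[
    \cQ=\prod_{i=1}^d\Big[\frac1{2dy_i}\,,\frac1{dy_i}\Big].
  \]
  For $\vec u\in\cQ$, the form $\langle\vec u,\,\cdot\,\rangle$ attains its minimum on $\cK$ at a vertex $\vec v$, and $\langle\vec u,\vec v\rangle\leq\langle\vec u,\vec y\rangle\leq1$. Thus $\vec u\in\cP_{\vec v}$ and $0<v_i<2dy_i$ for all $i$.

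  The set $\prod[0,2dy_i)$ is a union of $(2d)^d$ translates of $\prod[0,y_i)$, and each of them contains at most one lattice point. So $\cQ$ is covered by at most $(2d)^d$ of the sets $\cP_{\vec v}$ just described. One of them has volume at least
  \[
    (2d)^{-d}\vol\cQ=\frac1{(2d)^{2d}N(\vec y)}\geq\frac1{(2d)^{2d}N(\vec x)}\,.
    \qedhere
  \]
\end{proof}

\begin{lemma}\label{l:angle_vs_det}
  For each $\vec v\in\cV$ we have $\alpha(\vec v)\leq d!\,(\det\St_{\vec v})^{d-1}$.
\end{lemma}

\begin{proof}
  Number the edge vectors so that $D=|\det(\vec r_1,\ldots,\vec r_d)|$ is as large as possible. Then $1\leq D\leq\det\St_{\vec v}$. Each extreme ray of $\cN_{\vec v}$ is orthogonal to $d-1$ linearly independent edge vectors. So it is spanned by a vector $\vec n\in\La^\ast$ given by
  \[
    \langle\vec n,\,\cdot\,\rangle=\pm\det(\vec r_{i_1},\ldots,\vec r_{i_{d-1}},\,\cdot\,).
  \]
  We have $0\leq\langle\vec n,\vec r_i\rangle\leq D$ for every $i$, and $\langle\vec n,\vec v\rangle$ is a positive integer by \eqref{eq:normal_cone}. The polytope $\cP_{\vec v}$ is the convex hull of $\vec 0$ and the points $\vec n/\langle\vec n,\vec v\rangle$. Hence it lies in the parallelepiped $0\leq\langle\vec u,\vec r_i\rangle\leq D$, $i=1,\ldots,d$, whose volume is $D^{d-1}$.
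\end{proof}

\section{Counting vertices}\label{sec:counting}

From now on the constants implied by $\ll$, $\asymp$ and $O(\,\cdot\,)$ may depend on $\La$. The next two lemmas hold even if $\omega(\La)=\infty$.

\begin{lemma}\label{l:ranges}
  Let $M\geq2$ and $1\leq i\leq d$. The numbers $\log|x_i|$ with $\vec x\in\La$, $0<|\vec x|\leq M$, can be covered by $d$ intervals of length $O(\log M)$.
\end{lemma}

\begin{proof}
  By Cramer's rule there is $C\geq1$, independent of $M$, such that any $d+1$ of these points satisfy a nontrivial linear relation with integer coefficients of absolute value at most $CM^d$. Suppose that $d$ closed intervals of length $\log(2dCM^d)$ do not suffice. Then a greedy choice gives $d+1$ points such that the absolute value of the $i$-th coordinate drops by a factor of at least $2dCM^d$ from each point to the next. These coordinates are nonzero. In the $i$-th coordinate of the relation, the first nonzero term exceeds in absolute value the sum of all the others, which is impossible.
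\end{proof}

The following reflection argument goes back to Hayes and Larman \cite{hayes_larman}.

\begin{lemma}\label{l:count}
  For $M\geq2$ there are $O(\log^dM)$ vertices $\vec v\in\cV$ with $|\vec v|\leq M$.
\end{lemma}

\begin{proof}
  Split $\cO$ into the boxes $\prod[2^{k_i},2^{k_i+1})$, $k_i\in\Z$. If distinct vertices $\vec v,\vec w$ lay in one box, then $2\vec v-\vec w$ would belong to $\La\cap\cO$, and $\vec v$ would be the midpoint of two other points of $\cK$. So each box contains at most one vertex. By Lemma \ref{l:ranges} only $O(\log^dM)$ boxes contain lattice points of norm at most $M$.
\end{proof}

\section{Facets and the dual lattice}\label{sec:facets}

In this section $\La^\ast$ is irrational. Each facet $F$ contains $d$ affinely independent lattice points, so $\vec u_F$ is proportional to a point of $\La^\ast$. Hence $\vec u_F\in\cO$ for every facet $F$ of $\cK$, and $F$ is bounded.

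We use Khintchine's flatness theorem (see \cite{kannan_lovasz}) in the following form. There is $\kappa=\kappa(d)\geq1$ such that, whenever a box $\prod(0,a_i)$ contains no points of $\La$, some nonzero $\vec w\in\La^\ast$ satisfies $a_i|w_i|\leq\kappa$ for all $i$.

Put $g(t)=\psi_{\La^\ast}(t)^{-d}$. This function is nondecreasing, and $g(t)\geq1$ by Minkowski's convex body theorem.

\begin{lemma}\label{l:facets}
  For each $t$ there are finitely many facets with $|\vec u_F|\leq t$. There is $C=C(d)$ such that for every $\e\in(0,1)$ and all large $t$
  \[
    B(t)\leq t^\e g(Ct)^{1+\e}
    \qquad\text{ and }\qquad
    g(t)^{1-\e}\leq t^\e B(Ct).
  \]
\end{lemma}

\begin{proof}
  Let $t\geq2$, and let $F$ be a facet of $\cK$ with $\vec u_F=\vec u$, $|\vec u|\leq t$. The box $\prod(0,1/(du_i))$ is disjoint from $\cK$, so it contains no lattice points. Hence there is a nonzero $\vec w\in\La^\ast$ with $|w_i|\leq\kappa du_i$ for all $i$, and therefore
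  \[
    1/N(\vec u)\ll g(\kappa dt).
  \]
  The points of $F$ have norm at most $\max_i(1/u_i)\ll t^{d-1}g(\kappa dt)$. By Lemma \ref{l:count}, the facets with $|\vec u_F|\leq t$ have altogether $O(L(t)^d)$ vertices, where
  \[
    L(t)=\log\big(t\,g(\kappa dt)\big).
  \]
  So there are $O(L(t)^{d^2})$ such facets. Next, $F$ lies in the simplex cut from $[0,\infty)^d$ by its hyperplane. Hence the determinant of any $d$ of its vertices is at most $1/N(\vec u)$ in absolute value. Thus $B(t)\ll g(\kappa dt)L(t)^{d^2}$, which gives the first inequality.

  Now take $\vec w\in\La^\ast$ with $|\vec w|\leq s$ and $1/N(\vec w)=g(s)$. We may assume that $\vec w\in\cO$. The form $\langle\vec w,\,\cdot\,\rangle$ takes positive integer values on $\La\cap\cO$, so it is at least $1$ on $\cK$. Hence the box
  \[
    \cQ=\prod_{i=1}^d\Big[\frac1{4dw_i}\,,\frac1{2dw_i}\Big]
  \]
  is disjoint from $\cK$. For $\vec p\in\cQ$, the ray from $\vec 0$ through $\vec p$ first meets $\cK$ beyond $\vec p$, at a point of some facet $F$. Then $\vec p\in\conv(F\cup\{\vec 0\})$ and $\langle\vec u_F,\vec p\rangle\leq1$, whence $|\vec u_F|\leq4ds$. Triangulating $F$, we see that $\conv(F\cup\{\vec 0\})$ has volume at most $\det F$. Since these pyramids cover $\cQ$,
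  \begin{equation}\label{eq:g_by_B}
    g(s)\ll B(4ds)\,L(4ds)^{d^2}.
  \end{equation}

  It remains to choose $s$ so that $L(4ds)$ is not too large. Put $C_1=4\kappa d^2$. By Lemma \ref{l:ranges} applied to $\La^\ast$, the $d^d+1$ numbers $\log g(C_1^nt)$, $0\leq n\leq d^d$, lie in $d^d$ intervals of length $O(\log t)$. They form a nondecreasing sequence, so two consecutive ones lie in the same interval. Thus there is $s\in[t,C_1^{d^d}t]$ with $\log g(C_1s)\leq\log g(s)+O(\log t)$. For this $s$ we have $L(4ds)\ll\log(t\,g(s))$, and for large $t$ estimate \eqref{eq:g_by_B} gives
  \[
    g(t)^{1-\e}\leq g(s)^{1-\e}\leq t^\e B(4ds).
  \]
  So we can take $C=4dC_1^{d^d}$.
\end{proof}

\section{Empty boxes and lengths of edges}\label{sec:edges}

We no longer assume that $\La^\ast$ is irrational. For $\vec v\in\cV$, let $R_j=R_j(\vec v)$ be the maximum of $|w_j|$, where $\vec w$ is $\vec v$ or a vertex adjacent to $\vec v$. Every edge vector $\vec r$ at $\vec v$ satisfies $|r_j|\leq R_j$. So Lemma \ref{l:count} gives
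\begin{equation}\label{eq:det_by_R}
  \det\St_{\vec v}\ll R_1\cdots R_d\,\log^{d^2}\!\big(2+\max_jR_j\big).
\end{equation}
For a vector $\vec a$ with positive coordinates put
\[
  \cB(\vec a)=\Big\{\vec x\in\R^d \,\Big|\, |x_i|<a_i,\ i=1,\ldots,d\Big\}.
\]

\begin{lemma}\label{l:short_edges}
  Let $\vec v\in\cV$ and $1\leq j\leq d$.

  \textup{(i)} If $\vec y\in\La$ lies in the same open orthant as $\vec v$ and $|y_i|\leq|v_i|/2$ for all $i\neq j$, then $R_j\leq2|y_j|$.

  \textup{(ii)} If $\cB(\vec a)\cap\La=\{\vec 0\}$ and $4da_i\leq N(\vec a)|v_i|$ for all $i\neq j$, then $R_j\leq4da_j/N(\vec a)$.
\end{lemma}

\begin{proof}
  (i) Let $\vec u\neq\vec 0$ attain its minimum on $\cK$ along an edge $[\vec v,\vec w]$. Then
  \[
    0<\langle\vec u,\vec v\rangle\leq\langle\vec u,\vec y\rangle\leq\tfrac12\langle\vec u,\vec v\rangle+u_jy_j.
  \]
  Hence $u_j>0$ and $\langle\vec u,\vec w\rangle=\langle\vec u,\vec v\rangle\leq2u_jy_j$. This implies $v_j,w_j\leq2y_j$.

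  (ii) The successive minima of $\cB(\vec a)$ are at least $1$. By Minkowski's second theorem the last one is at most $1/N(\vec a)$. Hence every closed box with sides $da_i/N(\vec a)$ parallel to the axes contains a lattice point. So there is $\vec y\in\La$ with $0<y_i<2da_i/N(\vec a)$ for all $i$, and (i) applies.
\end{proof}

\begin{lemma}\label{l:edges_near_axes}
  For each $\vec v\in\cV$ and each $j$ there is an edge vector $\vec r$ at $\vec v$ such that $|r_i|\leq d|v_i|$ for all $i\neq j$.
\end{lemma}

\begin{proof}
  Put $u_j=0$ and $u_i=1/v_i$ for $i\neq j$. By \eqref{eq:normal_cone}, $\vec u$ is not an interior point of $\cN_{\vec v}$. So some edge vector $\vec r$ satisfies $\sum_{i\neq j}r_i/v_i\leq0$. Each summand exceeds $-1$, because $\vec v+\vec r\in\cO$. The claim follows.
\end{proof}

\section{A metric lemma}\label{sec:metric}

In the rest of the construction $d\geq3$. The next statement is a variant of the main metric lemma of \cite{german_spectrum}. We need a weaker bound than the one obtained there, but for more general planes, so we include the argument.

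\begin{lemma}\label{l:metric}
  Let $\Ga$ be a rank $2$ lattice in $\R^d$ whose nonzero points have no zero coordinates. Then $\Ga$ is contained in an irrational lattice $\La$ of rank $d$, not necessarily of determinant $1$, such that for every $\eta>0$
  \begin{equation}\label{eq:generic}
    N(\vec x)\gg_\eta|\vec x|^{-\eta}
    \qquad\text{ for all }\vec x\in\La\backslash\Ga.
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $d-2$ small closed cubes with sides parallel to the axes such that any points $\vec e_1,\ldots,\vec e_{d-2}$, one from each cube, span $\R^d$ together with $\Ga$. Choose these points independently and uniformly, and put $\La=\Ga+\Z\vec e_1+\ldots+\Z\vec e_{d-2}$.

  For $\vec y\in\Ga$ and nonzero $\vec z\in\Z^{d-2}$ let $\vec x=\vec y+\sum z_k\vec e_k$. By compactness $|\vec x|\asymp\max(|\vec y|,|\vec z|)$, uniformly in the $\vec e_k$. The coordinates of $\vec x$ are independent random variables with densities $O(1/|\vec z|)$. In particular, $\La$ is almost surely irrational.

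  Fix $\eta>0$. Let $H\geq2$ be the power of $2$ with $H/2\leq\max(|\vec y|,|\vec z|)<H$, and consider the event $N(\vec x)\leq H^{-\eta}$. If it occurs, then the $d-1$ coordinates other than a largest one are $O(H)$, and their product is $O(H^{-1-\eta})$. These conditions define a set of volume $O(H^{-1-\eta}\log^{d-2}H)$ in $\R^{d-1}$. So the event has probability
  \[
    O\big(|\vec z|^{1-d}H^{-1-\eta}\log^{d-2}H\big).
  \]
  The event also forces $|x_i|\leq1$, and hence $|y_i|\ll|\vec z|$, for some $i$. No coordinate vanishes identically on $\Ga$, so for given $\vec z$ and $H$ this leaves $O(H|\vec z|)$ points $\vec y$. The sum of the probabilities corresponding to a given $H$ is therefore
  \[
    \ll H^{-\eta}\log^{d-2}H\sum_{0<|\vec z|<H}|\vec z|^{2-d}\ll H^{-\eta}\log^{d-1}H.
  \]
  The sum over $H$ converges. By the Borel--Cantelli lemma, applied for $\eta=1,\frac12,\frac13,\ldots$, property \eqref{eq:generic} holds almost surely.
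\end{proof}

After applying Lemma \ref{l:metric} we rescale $\La$ and $\Ga$ so that $\det\La=1$. This changes only implied constants. For such lattices the hypothesis of Lemma \ref{l:short_edges}(ii) has to be checked only on $\Ga$.

\begin{lemma}\label{l:free_boxes}
  Let $\La$ satisfy \eqref{eq:generic}, and fix $\e,c,K>0$. Let $\vec v\in\cV$ with $T=|\vec v|$ large enough, and let $1\leq j\leq d$. Suppose that a vector $\vec b$ with positive coordinates satisfies
  \[
    N(\vec b)=1,\qquad
    |\vec b|\leq T^K,\qquad
    \cB(c\vec b)\cap\Ga=\{\vec 0\},\qquad
    b_i\leq T^{-\e}|v_i|\ \text{ for }i\neq j.
  \]
  Then $R_j\leq T^\e b_j$.
\end{lemma}

\begin{proof}
  Put $\vec a=T^{-\e/d}\vec b$, so that $N(\vec a)=T^{-\e}$. For large $T$ the box $\cB(\vec a)$ lies in $\cB(c\vec b)$, and by \eqref{eq:generic} with $\eta=\e/(2K)$ it contains no points of $\La\backslash\Ga$. Also $4dT^{-\e/d}\leq1$. Now apply Lemma \ref{l:short_edges}(ii).
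\end{proof}

\section{Two choices of the rank $2$ lattice}\label{sec:examples}

We fix some conventions for the two proofs below. We take a small $\e>0$ and a vertex $\vec v$ with $T=|\vec v|$ large. We write $X\lesssim Y$ if $X\leq T^{C\e}Y$ for all large $T$, with $C$ independent of $\e$ and $\vec v$. A vector $\vec b$ with positive coordinates is called \emph{free} if $N(\vec b)=1$ and $\cB(c\vec b)\cap\Ga=\{\vec 0\}$. Here $c\in(0,1)$ is a small constant depending only on $\Ga$.

For a point $\vec y$ with nonzero coordinates, $\vec y^{(j)}$ denotes the vector $(|y_1|,\ldots,|y_d|)$ with its $j$-th entry replaced by $|y_j|/N(\vec y)$. Thus $N(\vec y^{(j)})=1$. We put $\tilde{\vec v}=T^{-\e}\vec v$.

In both proofs $\omega(\La)<\infty$, so $|v_i|\geq T^{-O(1)}$ for all $i$. For this reason the condition $|\vec b|\leq T^K$ holds, with a fixed $K$, in every application of Lemma \ref{l:free_boxes}. In particular,
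\begin{equation}\label{eq:if_free}
  \text{if $\tilde{\vec v}^{(j)}$ is free, then }\ R_j\lesssim\frac{|v_j|}{N(\vec v)}=\prod_{i\neq j}|v_i|^{-1}.
\end{equation}
All our bounds for $R_j$ are polynomial in $T$, so \eqref{eq:det_by_R} gives $\det\St_{\vec v}\lesssim R_1\cdots R_d$.

\begin{lemma}\label{l:general_plane}
  For every $\gamma\in[0,\infty)$ there is an irrational lattice $\La$ with
  \[
    \omega(\La)=\gamma,
    \qquad
    \delta(\La)=d(d-1)\gamma.
  \]
\end{lemma}

\begin{proof}
  Define $\theta_1=[0;a_1,a_2,\ldots]$ by $a_{k+1}=\lceil q_k^{d-2+d\gamma}\rceil$, where $p_k/q_k$ are its convergents. Then $q_{k+1}\asymp q_k^{d-1+d\gamma}$. Let $\theta_2,\ldots,\theta_d$ be distinct quadratic irrationals. Apply Lemma \ref{l:metric} to
  \[
    \Ga=\Big\{(q\theta_1-p,\ldots,q\theta_d-p) \,\Big|\, p,q\in\Z\Big\}.
  \]
  Let $\vec x_k\in\Ga$ correspond to $(p_k,q_k)$. Then
  \begin{equation}\label{eq:x_k}
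    |x_{k,1}|\asymp q_{k+1}^{-1},
    \qquad
    |x_{k,i}|\asymp q_k\ \text{ for }i\geq2,
    \qquad
    N(\vec x_k)\asymp q_k^{-d\gamma}.
  \end{equation}
  Let $\cE$ be the set of integer multiples of the points $\vec x_k$. Since the $\theta_i$ are distinct, all the coordinates of a point $\vec x\in\Ga$, except at most one, are of order $|\vec x|$. If $\vec x\notin\cE$, the remaining one is $\gg|\vec x|^{-1}$, by Legendre's theorem for $\theta_1$ and Liouville's theorem for the other $\theta_i$. So $N(\vec x)\gg1$ on $\Ga\backslash\cE$. Together with \eqref{eq:generic} and \eqref{eq:x_k}, this gives $\omega(\La)=\gamma$.

  \paragraph{Free vectors.}
  For small $c$, a vector $\vec b$ with $N(\vec b)=1$ fails to be free only if $\cB(c\vec b)$ contains some $\vec x_l$. We claim that every $\vec x_k^{(j)}$ is free. Indeed, suppose that $\vec x_l\in\cB(c\vec x_k^{(j)})$. A coordinate with index $i\notin\{1,j\}$ shows that $l<k$, so $|x_{l,1}|\gg q_k^{-1}$. But the first entry of $\vec x_k^{(j)}$ is of order $q_{k+1}^{-1}$ or $q_k^{1-d}$, hence it is $O(q_k^{-1})$. For small $c$ this is a contradiction. The same argument shows that if $\vec v=\pm\vec x_k$, $\e<1/2$ and $T$ is large, then every $\tilde{\vec v}^{(j)}$ is free.

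  \paragraph{Upper bound for $\delta(\La)$.}
  Let $J$ be the set of those $j$ for which $\tilde{\vec v}^{(j)}$ is not free. If $J$ is empty, then \eqref{eq:if_free} gives
  \[
    R_1\cdots R_d\lesssim N(\vec v)^{1-d}\lesssim T^{d(d-1)\gamma}.
  \]

  Suppose that $J$ is not empty. Vertices are primitive vectors, so $\vec v\notin\cE$ by the previous step, and $N(\vec v)\gtrsim1$. For $j\in J$ choose $k(j)$ with $\vec x_{k(j)}\in\cB(c\tilde{\vec v}^{(j)})$, and let $k$ be the largest of the $k(j)$. Then $|x_{k,i}|\lesssim|v_i|$ for all $i$. In particular, $q_k\lesssim T$. We claim that
  \begin{equation}\label{eq:R_by_q}
    R_1\lesssim q_k^{1-d},
    \qquad
    R_j\lesssim q_k^{1+d\gamma}\ \text{ for }j\geq2.
  \end{equation}
  By \eqref{eq:x_k}, the right-hand side for the index $j$ is of order $\prod_{i\neq j}|x_{k,i}|^{-1}$. So for $j\notin J$ the claim follows from \eqref{eq:if_free}. For $j\in J$, Lemma \ref{l:free_boxes} with $\vec b=\vec x_{k(j)}^{(j)}$ gives the same estimate with $k(j)$ in place of $k$. This is enough unless $j=1$ and $k(1)<k$. In that case
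  \[
    q_k^{-1}\ll|x_{k(1),1}|\lesssim\prod_{i\geq2}|v_i|^{-1}\lesssim q_k^{1-d}.
  \]
  Hence $q_k\lesssim1$, and again $R_1\lesssim1\lesssim q_k^{1-d}$. This proves \eqref{eq:R_by_q}.

  Multiplying, we get $R_1\cdots R_d\lesssim q_k^{d(d-1)\gamma}\lesssim T^{d(d-1)\gamma}$. As $\e$ is arbitrary, $\delta(\La)\leq d(d-1)\gamma$.

  \paragraph{Lower bound for $\delta(\La)$.}
  We may assume that $\gamma>0$. For large $k$, Lemma \ref{l:lower} gives a vertex $\vec v$ with $|v_i|\leq2d|x_{k,i}|$ for all $i$. Then $|\vec v|\ll q_k$ and $N(\vec v)\ll q_k^{-d\gamma}$, so $\vec v\in\cE$. Comparing the first two coordinates with \eqref{eq:x_k}, we get $\vec v=\pm\vec x_k$.

  Fix $j$ and take the edge vector $\vec r$ given by Lemma \ref{l:edges_near_axes}. We claim that
  \begin{equation}\label{eq:long_edge}
    |r_j|\gtrsim|v_j|/N(\vec v).
  \end{equation}
  We may assume that $|r_j|\leq|v_j|/N(\vec v)$, so that $|\vec r|\leq T^{O(1)}$. If $\vec r\notin\cE$, then $N(\vec r)\gtrsim1$, and \eqref{eq:long_edge} follows. Let $\vec r$ be a multiple of $\vec x_l$. It is not proportional to $\vec v$, so $l\neq k$, and a coordinate with index $i\notin\{1,j\}$ shows that $l<k$. Then $|r_1|\gg q_k^{-1}$. This forces $j=1$, and \eqref{eq:long_edge} holds because $|v_1|/N(\vec v)\asymp q_k^{1-d}$.

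  Write the $d$ edge vectors so obtained as the columns of a matrix, and divide its $i$-th row by $v_i$. The off-diagonal entries are at most $d$ in absolute value. The absolute values of the diagonal entries are $\gtrsim1/N(\vec v)\asymp T^{d\gamma}$, so for small $\e$ they tend to infinity. Hence
  \[
    \det\St_{\vec v}\gtrsim N(\vec v)\cdot N(\vec v)^{-d}\asymp T^{d(d-1)\gamma}.
    \qedhere
  \]
\end{proof}

In the second construction the plane of $\Ga$ contains a coordinate axis. This shortens the edges in the direction of that axis. It also means that the dual lattice is not irrational.

\begin{lemma}\label{l:axial_plane}
  There is an irrational lattice $\La$ with
  \[
    \omega(\La)=\frac{d-2}d\,,
    \qquad
    \delta(\La)\leq(d-2)^2.
  \]
\end{lemma}

\begin{proof}
  Apply Lemma \ref{l:metric} to
  \[
    \Ga=\Big\{(\xi,\zeta,\ldots,\zeta) \,\Big|\, \xi=p+q\sqrt2,\ \zeta=p-q\sqrt2,\ p,q\in\Z\Big\}.
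  \]
  Nonzero points of $\Ga$ satisfy $|\xi\zeta|\gg1$. So $N(\vec x)\gg|\vec x|^{2-d}$ on $\Ga\backslash\{\vec 0\}$, and the powers of $1+\sqrt2$ attain this order. With \eqref{eq:generic} we get $\omega(\La)=(d-2)/d$.

  Multiplication by a unit makes the sides of a given rectangle in the plane $(\xi,\zeta)$ comparable. Hence
  \begin{equation}\label{eq:rectangles}
    \parbox{0.8\textwidth}{every open rectangle with sides parallel to the axes and with area at least some constant $C_0\geq1$ contains two non-proportional pairs $(\xi,\zeta)$ coming from $\Ga$.}
  \end{equation}
  Choose $c$ so that a vector $\vec b$ with $N(\vec b)=1$ is free whenever $b_1b_i\leq C_0$ for some $i\geq2$.

  Let $\vec v$ be a vertex, $\cO$ its orthant, and $s_i=|v_i|$. By central symmetry we may assume that $v_1>0$. Renumbering the last $d-1$ coordinates, we may assume that $s_2\leq\ldots\leq s_d$. We have
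  \begin{equation}\label{eq:s1s2}
    s_1s_2\leq C_0.
  \end{equation}
  Indeed, otherwise \eqref{eq:rectangles} would give a nonzero $\vec y\in\Ga$ with $\vec v\pm\vec y\in\cO$. Put $S=s_3\cdots s_d$. We show in three cases that $R_1\cdots R_d\lesssim T^{(d-2)^2}$.

  \paragraph{The case $\vec v\in\Ga$.}
  Here $s_2=\ldots=s_d\asymp1/s_1$. By \eqref{eq:s1s2}, $\tilde{\vec v}^{(j)}$ is free for every $j\geq2$. By \eqref{eq:rectangles} and Lemma \ref{l:short_edges}(i), applied with $\vec y\in\Ga$, we have $R_1\ll1/s_2\ll s_1$. So \eqref{eq:if_free} gives
  \[
    R_1\cdots R_d\lesssim N(\vec v)^{2-d}\ll T^{(d-2)^2}.
  \]

  \paragraph{The case $\vec v\notin\Ga$, $S\geq T^{d\e}$.}
  For $j\geq3$ the vector $\tilde{\vec v}^{(j)}$ is free by \eqref{eq:s1s2}. For $j=1,2$ the product of its first two entries is $T^{(d-2)\e}/S\leq1$, so it is free as well. By \eqref{eq:if_free} and \eqref{eq:generic},
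  \[
    R_1\cdots R_d\lesssim N(\vec v)^{1-d}\lesssim1.
  \]

  \paragraph{The case $\vec v\notin\Ga$, $S<T^{d\e}$.}
  From $s_1s_2S=N(\vec v)\gtrsim1$ and \eqref{eq:s1s2} we get
  \[
    1\lesssim S\lesssim1,
    \qquad
    s_1s_2\gtrsim1,
    \qquad
    s_3\leq S^{1/(d-2)}\lesssim1.
  \]
  For $j\geq3$ the vector $\tilde{\vec v}^{(j)}$ is still free, so $R_j\lesssim s_j$. For $j=2$ apply Lemma \ref{l:free_boxes} with $b_1=T^{-\e}\min(s_1,1/s_3)$, with $b_i=T^{-\e}s_i$ for $i\geq3$, and with $b_2$ defined by $N(\vec b)=1$. This vector is free, since $b_1b_3\leq1$. As $1/s_3\leq1/s_2\lesssim s_1$, we obtain $R_2\lesssim s_3/S\lesssim s_3$.

  It remains to bound $R_1$. Let $\vec w$ be adjacent to $\vec v$, and let $h=T^{-C\e}s_2$, where $C>0$ is a constant to be chosen. Suppose that $\vec w$ has two coordinates $w_i,w_k$, $i,k\geq2$, of opposite signs and of absolute value at most $h$. Then $\vec w\notin\Ga$. By \eqref{eq:rectangles} we can add to $\vec w$ a point of $\Ga$ with $|\zeta|<h$ and get a point $\vec x\in\La\backslash\Ga$ with $|x_1|\ll1/h$. We have $|x_i|,|x_k|\leq2h$, and $|x_l|\leq R_l+s_2\lesssim\max(s_l,s_3)$ for the other $l\geq2$. Therefore
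  \[
    N(\vec x)\lesssim\frac1h\cdot h^2\cdot\frac{s_3S}{s_3^2}\lesssim\frac h{s_2}=T^{-C\e}.
  \]
  The exponents hidden in $\lesssim$ here do not depend on $C$, and $|\vec x|\leq T^{O(1)}$. For a sufficiently large $C$ this contradicts \eqref{eq:generic}. Fix such a $C$.

  Thus there is a sign $\sigma=\pm1$ such that all the coordinates $w_i$ with $i\geq2$ and $|w_i|\leq h$ have sign $-\sigma$. By \eqref{eq:rectangles} there is a point $\vec y=(\xi,\zeta,\ldots,\zeta)\in\Ga$, not proportional to $\vec w-\vec v$, with
  \[
    0<\sigma\zeta<h,
    \qquad
    0<\xi\ll1/h.
  \]
  Then $\vec v+\vec y\in\cO$. If $w_1>\xi$, then also $\vec w-\vec y\in\cO$. The midpoint of these two lattice points is the midpoint of the edge $[\vec v,\vec w]$, so both would lie on this edge, contrary to the choice of $\vec y$. Hence $w_1\leq\xi\ll1/h$. In view of \eqref{eq:s1s2}, $R_1\lesssim1/s_2\lesssim s_1\leq T$, and
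  \[
    R_1\cdots R_d\lesssim Ts_3S\lesssim T\leq T^{(d-2)^2}.
  \]

  As $\e$ is arbitrary, the three cases give $\delta(\La)\leq(d-2)^2$.
\end{proof}

\section{Proof of Theorems \ref{t:angles}--\ref{t:no_formula}}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{t:angles}.}
The left inequality in \eqref{eq:two_sided} follows from Lemma \ref{l:upper}. The right one follows from Lemma \ref{l:lower} applied to a point at which the minimum defining $\psi_\La(t)$ is attained. Hence $d\,\omega(\La)$ and $d\,\bar\omega(\La)$ are the upper and the lower limits of $\log A(t)/\log t$. It remains to check that the upper limit equals
\[
  \lambda=\limsup_{\vec v\in\cV,\ |\vec v|\to\infty}\frac{\log\alpha(\vec v)}{\log|\vec v|}\,.
\]
By Minkowski's convex body theorem there are nonzero $\vec x\in\La$ with $N(\vec x)\leq1$ and $|x_1|$ arbitrarily small. So Lemma \ref{l:lower} gives infinitely many vertices with $\alpha(\vec v)\gg1$, and $\lambda\geq0$. For any $\lambda'>\lambda$ we then have $A(t)\ll t^{\lambda'}$. On the other hand, $A(|\vec v|)\geq\alpha(\vec v)$ for each $\vec v\in\cV$. Thus the upper limit is $\lambda$.

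\paragraph{Proof of Theorem \ref{t:facets}.}
By Lemma \ref{l:facets}, $d\,\omega(\La^\ast)$ and $d\,\bar\omega(\La^\ast)$ are the upper and the lower limits of $\log B(t)/\log t$. There are infinitely many vertices, hence infinitely many facets, and $\det F\geq1$ for each of them. So the upper limit can be taken over facets, exactly as in the previous proof.

\paragraph{Proof of Theorem \ref{t:inequality}.}
By Theorem \ref{t:angles} and Lemma \ref{l:angle_vs_det}, $d\,\omega(\La)=\lambda\leq(d-1)\delta(\La)$.

\paragraph{Proof of Theorem \ref{t:no_formula}.}
Let $\La_2$ be given by Lemma \ref{l:axial_plane}, and let $\La_1$ be given by Lemma \ref{l:general_plane} with $\gamma=\delta(\La_2)/(d(d-1))$. Then $\delta(\La_1)=\delta(\La_2)<\infty$, whereas
\[
  \omega(\La_1)=\gamma\leq\frac{(d-2)^2}{d(d-1)}<\frac{d-2}d=\omega(\La_2).
\]

\end{document}
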